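\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\title{{\bf A Short Proof of BiLipschitz Decomposition on Carnot Groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{teo}{Theorem}[section]
\newtheorem{co}[teo]{Corollary}
\newtheorem{defi}[teo]{Definition}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{fac}[teo]{Fact}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a Lipschitz map from a bounded subset of a Carnot group into a
second Carnot group. We show that, once a set whose image has small
Hausdorff content is removed, the domain splits into a controlled number of
pieces on which $F$ is biLipschitz with controlled constants. For cubes in
discretizable groups this is a theorem of Meyerson, and for balls in
arbitrary Carnot groups it is due to Li. Our proof consists of the
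parallelogram law, one compactness argument, and a random choice of the
pieces. It uses no dyadic cubes and no differentiation theorem.

Primary subject: 43A80
\end{abstract}

\section{Introduction}

David \cite{D1} and Jones \cite{J} showed in 1988 that a Lipschitz map
between Euclidean spaces with a large image is biLipschitz on a large set.
In Jones's version, a cube is divided into a bounded number of biLipschitz
pieces and a remainder whose image has small Hausdorff content. Schul
\cite{Sc} later allowed the target to be any metric space.

In 2010, Meyerson \cite[Theorem 2.12]{Me} carried Jones's theorem over to
maps from a discretizable Carnot group into any Carnot group. Following
\cite{D2}, he builds self-similar dyadic cubes, expands the Pansu
differential in several translated families of Haar-type functions, and
obtains the pieces from Jones's inductive coding procedure.

Five years later, Li \cite{L2} removed the discretizability assumption and
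obtained a linear relation between the lower Lipschitz bound and the
content of the discarded image. This is the closest work to ours and the
only other proof of the full theorem that we know. It uses Christ's cubes
\cite{Ch} and a coding procedure. It also draws on the coarse
differentiation theory of \cite{L1} for a Carleson estimate, a specially
constructed convex norm on the target, and an approximation by
homomorphisms.

Here we give a direct proof of both theorems from the basic properties of
Carnot groups. There are two main simplifications. First, we measure the
irregularity of a map only by the second differences of its horizontal
part in finitely many directions. The horizontal part takes values in a
Euclidean space, so the required square sum estimate is a telescoping
identity in $L^2$. Second, we dispense with the coding procedure. A single
formula defines a random biLipschitz piece, and boundedly many independent
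samples cover most of the domain.

The proof applies to maps defined on arbitrary subsets of a ball, with
constants independent of the subset. This does not follow formally from the
statements in \cite{Me,L2}, since Lipschitz maps into Carnot groups need
not extend. We recover Li's linear relation as well. Like Meyerson's proof,
and unlike Li's, ours uses compactness and gives no explicit bound for the
number of pieces.

Several ideas are borrowed. The plan of discarding balls with small image
and then counting bad scales is Jones's. The compactness argument with a
homomorphism as its limit is modelled on \cite[Proposition 2.15]{Me}.
Telescoping sums along lines are used in \cite{Sc,L1}. Building a
homomorphism from its behavior on horizontal lines goes back to Pansu
\cite{P}, and studying a map through its horizontal part is also the method
of \cite{Me,DK}. Fact \ref{cover} is essentially \cite[Lemma 3.3]{L2}, with
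a shorter proof. Quantitative differentiation is applied to distance
functions in \cite{DH}; see also \cite{DO} on the density of a set at most
scales. The coloring of nets is Assouad's \cite{A}. Independent random
choices at each scale are familiar from random dyadic systems \cite{HM},
though we have not seen them used in place of the coding procedure.

\section{Decomposition into BiLipschitz Pieces}

\subsection{Brief outline}

Section \ref{defs} fixes notation and lists the standard results that we
assume. Section \ref{key} proves four elementary facts, none of which
depends on the others. Section \ref{proof} states and proves the main
result, Theorem \ref{main}, and Section \ref{cons} records two corollaries.

\subsection{Definitions}\label{defs}

\begin{defi}
A \textbf{Carnot group} is a connected, simply connected Lie group $G$
whose Lie algebra has a decomposition
$\mathfrak g=\mathfrak g_1\oplus\dots\oplus\mathfrak g_s\neq\{0\}$ with
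$[\mathfrak g_1,\mathfrak g_j]=\mathfrak g_{j+1}$ and
$\mathfrak g_{s+1}=\{0\}$. Its \textbf{homogeneous dimension} is
$k=\sum_j j\dim\mathfrak g_j$. For $\lambda\ge0$, the \textbf{dilation}
$\delta_\lambda$ is the homomorphism of $G$ that acts on $\mathfrak g_j$ as
multiplication by $\lambda^j$.
\end{defi}

Throughout, $G$ and $H$ are Carnot groups with fixed inner products on
their first layers $\mathfrak g_1$ and $\mathfrak h_1$, and $k$ is the
homogeneous dimension of $G$. We fix an orthonormal basis $v_1,\dots,v_q$
of $\mathfrak g_1$ and identify $\mathfrak h_1$ isometrically with $\R^m$.
In either group, $0$ is the identity, $d$ is the Carnot-Carath\'eodory
distance, $\|x\|=d(0,x)$, and $B(x,r)$ is a closed ball. We write
$\mathcal H^k$ for Hausdorff measure and
$$h^k(E)=\inf\Big\{\sum_i(\diam E_i)^k: E\subset\bigcup_{i=1}^\infty E_i\Big\}$$
for Hausdorff content.

\begin{defi}
A \textbf{coordinate line} in $G$ is a curve $t\mapsto xe^{tv_i}$,
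$t\in\R$, where $x\in G$ and $1\le i\le q$. The \textbf{horizontal
projection} $\pi:H\to\R^m$ sends $e^w$ to the $\mathfrak h_1$ component of
$w$.
\end{defi}

We use the following standard properties (see \cite{FS,Mo}).

\begin{enumerate}
\item[(a)] The metric $d$ is left invariant and induces the manifold
topology. Closed balls are compact, and $\delta_\lambda$ multiplies
distances by $\lambda$. If $w$ has component $w_j$ in the $j$th layer, then
$\|e^w\|$ is comparable to $\max_j|w_j|^{1/j}$.

\item[(b)] Coordinate lines are $1$-Lipschitz, and every element of $G$ is
a finite product of elements $e^{tv_i}$ (Chow's theorem).

\item[(c)] The map $\pi$ is a $1$-Lipschitz homomorphism with
$\pi\circ\delta_\lambda=\lambda\pi$.

\item[(d)] Haar measure $|\cdot|$ on $G$ is both left and right invariant,
and $\delta_\lambda$ multiplies it by $\lambda^k$. We normalize it so that
$|B(x,r)|=r^k$.
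\end{enumerate}

Call a set \emph{$\sigma$-separated} if its points are at mutual distances
at least $\sigma$. The open balls of radius $\sigma/2$ about such points
are disjoint, so comparing volumes gives
\begin{equation}\label{pack}
\#Y\le(1+2R/\sigma)^k\qquad\text{for every $\sigma$-separated }
Y\subset B(x,R)\subset G.
\end{equation}

We also use two textbook results \cite[Theorems 6.2 and 1.2]{He}. By
McShane's theorem, a real $1$-Lipschitz function on a subset of $G$ has a
$1$-Lipschitz extension to $G$. By the $5r$ covering theorem, any family of
balls of bounded radii has a disjoint subfamily $\{B(x_i,r_i)\}$ such that
the balls $B(x_i,5r_i)$ cover the union of the family. Applying this to the
balls of radius at most $1$ inside an open set containing $E$, and using
outer regularity, we get
\begin{equation}\label{content}
h^k(E)\le10^k|E|\qquad\text{for Borel sets }E\subset G.
\end{equation}

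\subsection{Four key facts}\label{key}

\subsubsection{Second differences}

For $f:G\to\R^{m+1}$, $x\in G$ and $r>0$, put
$$\beta_f(x,r)=\frac1{r^2}\sum_{i=1}^q
\big|f(xe^{2rv_i})-2f(xe^{rv_i})+f(x)\big|^2.$$

\begin{fac}\label{sum}
If $f$ has $1$-Lipschitz components and vanishes outside $B(0,3)$, then
$$\sum_{j\in\Z}\int_G\beta_f(x,2^j)\,dx\le K:=4^{k+1}q(m+1).$$
\end{fac}

\begin{proof}
Fix $v=v_i$, and let $a_r(x)=(f(xe^{rv})-f(x))/r$ and
$b_r(x)=a_r(xe^{rv})$. The $i$th term of $\beta_f(\cdot,r)$ is
$|b_r-a_r|^2$. We have $a_r+b_r=2a_{2r}$, and
$\|b_r\|_{L^2}=\|a_r\|_{L^2}$ by right invariance. The parallelogram law
therefore gives
$$\|b_r-a_r\|_{L^2}^2=4\big(\|a_r\|_{L^2}^2-\|a_{2r}\|_{L^2}^2\big).$$
For $J\ge0$, the sum over $r=2^j$ with $j\ge-J$ telescopes and is at most
$4\|a_{2^{-J}}\|_{L^2}^2$. This is at most $4^{k+1}(m+1)$, because
$|a_{2^{-J}}|^2\le m+1$ and $a_{2^{-J}}$ vanishes outside $B(0,4)$. Let
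$J\to\infty$ and sum over $i$.
\end{proof}

\subsubsection{Recognizing homomorphisms}

\begin{fac}\label{hom}
Suppose $\Phi:G\to H$ is $1$-Lipschitz, $\Phi(0)=0$, and $\pi\circ\Phi$ is
affine along every coordinate line. Then $\Phi$ is a homomorphism that
commutes with dilations.
\end{fac}

\begin{proof}
Fix $v=v_i$ and write $\pi\Phi(xe^{tv})=\pi\Phi(x)+tw(x)$. The slope $w(x)$
does not depend on $x$, because
$$|w(x)-w(0)|=\lim_{t\to\infty}\frac{|\pi\Phi(xe^{tv})-\pi\Phi(e^{tv})|}{t}
\le\lim_{t\to\infty}d\big((\delta_{1/t}x)e^v,e^v\big)=0.$$
Call it $w_i$, and let $\gamma(t)=\Phi(xe^{tv})$. The element
$\gamma(t)^{-1}\gamma(t+\tau)$ has horizontal projection $\tau w_i$ and
lies in $B(0,|\tau|)$. By (a), it equals $\exp(\tau w_i+O(\tau^2))$ as
$\tau\to0$. Thus $\gamma$ is an integral curve of the left invariant vector
field $w_i$, which means that
$$\Phi(xe^{tv_i})=\Phi(x)e^{tw_i}\qquad(x\in G,\ t\in\R).$$
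By (b), any $g\in G$ can be written as
$e^{t_1v_{i_1}}\cdots e^{t_pv_{i_p}}$, and then
$$\Phi(xg)=\Phi(x)\,e^{t_1w_{i_1}}\cdots e^{t_pw_{i_p}}.$$
The case $x=0$ identifies the product of exponentials as $\Phi(g)$, so
$\Phi$ is a homomorphism. Multiplying $t_1,\dots,t_p$ by $\lambda$ shows
that $\Phi(\delta_\lambda g)=\delta_\lambda\Phi(g)$.
\end{proof}

\subsubsection{Homomorphisms with small image}

\begin{fac}\label{cover}
Let $0<\epsilon\le1$, and let $\Phi:G\to H$ be a $1$-Lipschitz homomorphism
that commutes with dilations. If $\|\Phi(g)\|\le\epsilon\|g\|$ for some
$g\ne0$, then $\Phi(B(0,1))$ is covered by at most $5^k\epsilon^{1-k}$
balls of radius $3\epsilon$.
\end{fac}

\begin{proof}
Dilate $g$ so that $\|g\|=1$. Suppose the images of
$x_1,\dots,x_p\in B(0,1)$ are at mutual distances at least $3\epsilon$, and
consider the points
$$x_{a,l}=x_a\,\delta_{l\epsilon}(g)\in B(0,2),\qquad
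1\le a\le p,\quad l=0,1,\dots,\lfloor1/\epsilon\rfloor.$$
Two of them with the same $a$ are at least $\epsilon$ apart, since
$d(x_a,x_{a,l})=l\epsilon$. Also
$d(\Phi(x_a),\Phi(x_{a,l}))=l\epsilon\|\Phi(g)\|\le\epsilon$. Hence two of
them with different $a$ have images at least $\epsilon$ apart, and so are
themselves at least $\epsilon$ apart. By \eqref{pack},
$p/\epsilon\le(5/\epsilon)^k$. When $p$ is maximal, the balls
$B(\Phi(x_a),3\epsilon)$ cover $\Phi(B(0,1))$.
\end{proof}

\subsubsection{Coloring one scale}

\begin{fac}\label{color}
Let $\kappa=13^k$. For each $j\in\Z$ there is a Borel map
$c_j:G\to\{1,\dots,\kappa\}$ such that $c_j(x)\ne c_j(y)$ whenever
$2^{-j}<d(x,y)\le2^{1-j}$.
\end{fac}

\begin{proof}
By dilation it suffices to treat $j=0$. Enumerate a maximal
$\frac12$-separated set $Y\subset G$. By \eqref{pack}, each point of $Y$
has fewer than $\kappa$ others within distance $3$. We can therefore color
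the points of $Y$ one at a time so that distinct points within distance $3$
get different colors. Let $c_0(x)$ be the color of the first point of $Y$
in $B(x,\frac12)$. If $1<d(x,y)\le2$, the points of $Y$ used for $x$ and
$y$ are distinct and within distance $3$.
\end{proof}

\subsection{Proof of main theorem}\label{proof}

\begin{teo}\label{main}
Let $G$ and $H$ be Carnot groups, let $k$ be the homogeneous dimension of
$G$, and let $0<\epsilon\le1$. There is an integer $N=N(G,H,\epsilon)$ with
the following property. If $L,R>0$, $A$ is any subset of a ball of radius
$R$ in $G$, and $F:A\to H$ is $L$-Lipschitz, then
$$A=Z\cup X_1\cup\dots\cup X_N,\qquad h^k(F(Z))\le(250LR)^k\epsilon,$$
where each $X_i$ is relatively closed in $A$ and
$$\epsilon L\,d(x,y)\le d(F(x),F(y))\le L\,d(x,y)\qquad(x,y\in X_i).$$
\end{teo}

To obtain \cite[Theorem 2.12]{Me}, let $A$ be the base cube $Q(0,0)$ of
that paper, which is a fixed bounded subset of $G$. Given $\delta>0$, take
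$\epsilon<\min\{1,\delta(250LR)^{-k}\}$. Then $h^k(F(Z))<\delta$, and $N$
and the biLipschitz constants depend only on $G$, $H$, $\delta$ and $L$.
Taking $A$ to be a ball gives \cite[Theorem 1.1]{L2}.

We cannot in general extend $F$ to $G$. Instead we extend its horizontal
part and add a coordinate that records the domain.

\begin{defi}
A triple $(D,F,f)$ is \textbf{admissible} if $D\subset G$ is closed and
nonempty, $F:D\to H$ is $1$-Lipschitz, and $f=(\rho,u):G\to\R\times\R^m$
has $1$-Lipschitz components, with
$$\rho=\dist(\cdot,D)\ \text{ on }G,\qquad u=\pi\circ F\ \text{ on }D.$$
For a positive integer $n$, the \textbf{energy} of $f$ at the point $x$ and
scale $r$ is
$$E_n(f;x,r)=\frac1{r^k}\int_{B(x,nr)}\ \sum_{l=-n}^n\beta_f(z,2^lr)\,dz.$$
\end{defi}

The first proposition says that a map with a large image cannot bring two
points close together without having a definite amount of energy.

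\begin{prop}\label{compact}
For $0<\epsilon\le1$ there is an integer $n=n(G,H,\epsilon)\ge1$ with the
following property. Let $(D,F,f)$ be admissible, and let $x,y\in D$ satisfy
$r<d(x,y)\le2r$. If
\begin{equation}\label{large}
h^k\big(F(D\cap B(x,r))\big)>40^k\epsilon r^k
\end{equation}
and
\begin{equation}\label{collapse}
d(F(x),F(y))\le\epsilon\,d(x,y),
\end{equation}
then $E_n(f;x,r)\ge1/n$.
\end{prop}

\begin{proof}
Replace $D$, $F$ and $f$ by
$$\delta_{1/r}(x^{-1}D),\qquad
z\mapsto\delta_{1/r}\big(F(x)^{-1}F(x\delta_rz)\big),\qquad
z\mapsto\frac{f(x\delta_rz)-f(x)}r.$$
The new triple is admissible, and its energy at $(0,1)$ equals the old
energy at $(x,r)$. Conditions \eqref{large} and \eqref{collapse} rescale
in the same way. So we may assume $x=0$, $r=1$, $F(0)=0$ and $f(0)=0$.

Suppose that for every $n$ there is a counterexample $(D_n,F_n,f_n)$,
$y_n$ of this form, and write $f_n=(\rho_n,u_n)$. By the Arzel\`a-Ascoli
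theorem, along a subsequence $f_n\to f=(\rho,u)$ locally uniformly and
$y_n\to y\ne0$. Since $E_n(f_n;0,1)<1/n$, the continuous function
$\beta_f(\cdot,2^l)$ has integral zero over every ball, for every $l\in\Z$.
Hence it vanishes identically. Along any coordinate line, $f$ is then affine
on each of the nested parameter sets $2^l\Z$, and so on $\R$ by continuity.

A nonnegative affine function on $\R$ is constant. Thus $\rho$ is constant
along coordinate lines, and (b) gives $\rho\equiv\rho(0)=0$. Let $p_n(z)$
be a point of $D_n$ nearest to $z$, and put $\Phi_n=F_n\circ p_n:G\to H$.
Then $\Phi_n=F_n$ on $D_n$, $\Phi_n(0)=0$, and
\begin{equation}\label{equi}
d(\Phi_n(z),\Phi_n(z'))\le d(z,z')+\rho_n(z)+\rho_n(z'),
\end{equation}
where $\rho_n\to0$ locally uniformly. Pass to a further subsequence along
which $\Phi_n$ converges on a countable dense set. By \eqref{equi}, the
limit extends to a $1$-Lipschitz map $\Phi:G\to H$, and $\Phi_n\to\Phi$
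locally uniformly. We have $\Phi(0)=0$ and
$$\pi\Phi(z)=\lim u_n(p_n(z))=u(z),\qquad
\|\Phi(y)\|=\lim\|F_n(y_n)\|\le\epsilon\|y\|.$$

By Facts \ref{hom} and \ref{cover}, $\Phi(B(0,1))$ is covered by at most
$5^k\epsilon^{1-k}$ balls of radius $3\epsilon$. For large $n$ in the
subsequence, the concentric balls of radius $4\epsilon$ cover
$F_n(D_n\cap B(0,1))$. This set therefore has content at most
$5^k\epsilon^{1-k}(8\epsilon)^k=40^k\epsilon$, contrary to \eqref{large}.
\end{proof}

Fix $\epsilon$ and the corresponding $n$. The second proposition says that
most points have few scales of large energy.

\begin{prop}\label{count}
Let $f$ be as in Fact \ref{sum}, and put
$$S(x)=\{j\in\Z:E_n(f;x,2^{-j})\ge1/n\}.$$
Then $\int_G\#S(x)\,dx\le K':=n^{k+1}(2n+1)K$.
\end{prop}

\begin{proof}
The energy is continuous in $x$, so each set $\{x:j\in S(x)\}$ is closed.
By Fubini's theorem and Fact \ref{sum},
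\begin{align*}
\int_G\#S(x)\,dx&\le n\sum_{j\in\Z}\int_GE_n(f;x,2^{-j})\,dx\\
&=n^{k+1}\sum_{l=-n}^n\sum_{j\in\Z}\int_G\beta_f(z,2^{l-j})\,dz\le K'.
\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
After translations and dilations in $G$ and $H$, we may assume that $L=1$,
that $\emptyset\ne A\subset B(0,1)$ with $R=1$, and that $F$ takes the value
$0$. Since $F$ extends to the closure of $A$, we may also assume that $A$
is compact. We need not make the pieces closed, because the biLipschitz
inequalities pass to their closures.

Let $D=A\cup\{x:\|x\|\ge3\}$ and set $F=0$ on $D\setminus A$. As
$\|F\|\le2$ on $A$, the map $F$ is $1$-Lipschitz on $D$. Extending the
components of $\pi\circ F$ by McShane's theorem gives an admissible triple
$(D,F,f)$ with $f=0$ outside $B(0,3)$. Define $S(x)$ as in Proposition
\ref{count}.

\medskip\noindent
\textbf{Step 1}: Discard the balls with small image. Let $Z_1$ be the set
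of $x\in A$ for which \eqref{large} fails for some $r=r_x\in(0,1]$. Apply
the $5r$ covering theorem to the balls $B(x,r_x/5)\subset B(0,6/5)$. It
covers $Z_1$ by balls $B(x_i,r_{x_i})$ with $x_i\in Z_1$ and
$\sum_ir_{x_i}^k\le6^k$. Hence
$$h^k(F(Z_1))\le\sum_i40^k\epsilon\,r_{x_i}^k\le240^k\epsilon.$$

\medskip\noindent
\textbf{Step 2}: Define the pieces. Take the colorings $c_j$ of Fact
\ref{color}. For any sequence of colors
$\omega\in\{1,\dots,\kappa\}^{\Z}$, put
$$X(\omega)=\{x\in A:\ c_j(x)=\omega_j\text{ for every }j\in S(x)\}.$$
Let $x,y$ be distinct points of $X(\omega)\setminus Z_1$. Since
$d(x,y)\le2$, there is $j\ge0$ with $2^{-j}<d(x,y)\le2^{1-j}$. Then
$c_j(x)\ne c_j(y)$, so $j$ cannot belong to both $S(x)$ and $S(y)$. Say
$j\notin S(x)$, so that $E_n(f;x,2^{-j})<1/n$. As $x\notin Z_1$, condition
\eqref{large} holds with $r=2^{-j}$. By Proposition \ref{compact},
condition \eqref{collapse} must fail:
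$$d(F(x),F(y))>\epsilon\,d(x,y).$$

\medskip\noindent
\textbf{Step 3}: Choose the pieces at random. Fix an integer
$M\ge2K'/\epsilon$, and then an integer $N$ with
$(1-\kappa^{-M})^N\le\epsilon/2$. These depend only on $G$, $H$ and
$\epsilon$. Choose $N$ sequences $\omega^1,\dots,\omega^N$, with all their
entries independent and uniformly distributed, and let
$$Z_2=A\setminus\big(X(\omega^1)\cup\dots\cup X(\omega^N)\big).$$
A point $x\in A$ with $\#S(x)\le M$ lies in each $X(\omega^i)$ with
probability $\kappa^{-\#S(x)}\ge\kappa^{-M}$. It therefore lies in $Z_2$
with probability at most $\epsilon/2$. By Proposition \ref{count}, the
remaining points of $A$ have measure at most $K'/M\le\epsilon/2$. The
condition $x\in X(\omega)$ is Borel in $(x,\omega)$ and $|A|\le1$, so
Fubini's theorem shows that the expectation of $|Z_2|$ is at most
$\epsilon$.

Fix an outcome with $|Z_2|\le\epsilon$, and set
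$X_i=X(\omega^i)\setminus Z_1$ and $Z=Z_1\cup Z_2$. These sets cover $A$,
and Step 2 gives the lower Lipschitz bound on each $X_i$. Finally, Step 1
and \eqref{content} give
$$h^k(F(Z))\le h^k(F(Z_1))+h^k(Z_2)\le(240^k+10^k)\epsilon
\le250^k\epsilon,$$
as required.
\end{proof}

\subsection{Consequences}\label{cons}

\begin{co}
For every $\delta>0$ there is $\theta=\theta(G,H,\delta)>0$ with the
following property. If $A\subset B(0,1)\subset G$, $F:A\to H$ is
$1$-Lipschitz, and $h^k(F(A))\ge\delta$, then $F$ is
$\theta^{-1}$-biLipschitz on a set $X\subset A$ with $h^k(X)\ge\theta$.
\end{co}

\begin{proof}
Apply Theorem \ref{main} with $\epsilon=\min\{1,250^{-k}\delta/2\}$. By
subadditivity, some piece has $h^k(X_i)\ge h^k(F(X_i))\ge\delta/(2N)$. Take
$\theta=\min\{\epsilon,\delta/(2N)\}$.
\end{proof}

The last corollary contains the qualitative statements
\cite[Corollaries 2.17 and 2.21]{Me}. Results of this kind can also be
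reached through the differentiation theorem and area formula of \cite{Ma}.

\begin{co}
Let $A$ be any subset of $G$ and let $F:A\to H$ be Lipschitz. There are
countably many sets $A_i\subset A$, on each of which $F$ is biLipschitz,
such that $\mathcal H^k(F(A\setminus\bigcup_iA_i))=0$. If
$\mathcal H^k(F(A))>0$, then $\mathcal H^k(A_i)>0$ for some $i$.
\end{co}

\begin{proof}
Collect the pieces that Theorem \ref{main} gives for $A\cap B(0,R)$ and
$\epsilon=1/p$, over all positive integers $R$ and $p$. The image of the
uncovered part of each $A\cap B(0,R)$ has content zero, and hence measure
zero. The second assertion follows because Lipschitz maps send
$\mathcal H^k$-null sets to $\mathcal H^k$-null sets.
\end{proof}

\end{document}
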